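\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Homotopy Lefschetz Theorem without Global Generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be the zero locus of a section of an ample bundle of rank $e$ on a projective $n$-fold $X$. Sommese showed that $H_i(X,Z)=0$ for $i\le n-e$, and it is an open question whether the same is true of the homotopy groups. We give a partial answer. Using Morse theory we prove the homotopy statement for ample bundles with a continuous semipositive metric, among them those which become globally generated on a finite cover. We show that it then holds for every ample member of an irreducible family containing such a bundle and section. We also prove it for eigensections of arbitrary ample toric bundles. The zero locus is allowed to be singular and of excess dimension.
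\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected complex projective manifold of dimension $n$, let $E$ be an ample vector bundle of rank $e$, and let $Z\subset X$ be the zero locus of any section $s$. Sommese \cite{Som} proved that $H_i(X,Z;\ZZ)=0$ for $i\le n-e$. When $e=1$, Bott's Morse theoretic argument \cite{Bott} gives more:
\begin{equation}\tag{$\ast$}\label{eq}
\pi_i(X,Z)=0\qquad\text{for } i\le n-e .
\end{equation}
It is a long-standing question whether \eqref{eq} holds for every ample bundle. See \cite[Section 7.1]{Laz04} and \cite{Mat} for background.

There are two classical cases. Bott's argument carries over if $E$ has a hermitian metric which is strictly positive in the sense of Griffiths \cite{Gri}. If $E$ is ample and globally generated, then \eqref{eq} is a theorem of Lazarsfeld \cite{Laz84} and Okonek \cite{Oko}. For a general ample bundle, Sommese's method shows that $X-Z$ has the homotopy type of a complex of small dimension. This determines the homology of $(X,Z)$, but it leaves open whether $\pi_1(Z)\to\pi_1(X)$ is injective.

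In this note we do not settle the question for all ample bundles. We prove \eqref{eq} in three situations which require neither global generation nor a strictly positive hermitian metric.

In Section \ref{sec_semi} we treat ample bundles with a continuous metric of semipositive curvature. This contains both classical cases, and unlike global generation the hypothesis descends along finite covers. Ampleness supplies a Finsler metric on $E^*$, as in Kobayashi \cite{Kob}. It is known that such a metric can be dualized when it is convex on the fibers; see Demailly \cite{Dem}. What we add is that a semipositive metric can be used to make it convex.

In Section \ref{sec_spec} we show that \eqref{eq} is preserved by specialization among ample bundles. For this we localize Sommese's argument to a neighborhood of $Z$, so that it applies to local systems which are not known to extend to $X$. As a result, one semipositive ample member of an irreducible family of triples $(X,E,s)$ gives \eqref{eq} for all the ample members.

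In Section \ref{sec_toric} we prove \eqref{eq} for eigensections of ample toric bundles. These bundles need not be globally generated \cite{DJS}, and we use no metric on them. The proof rests on a connectivity theorem for complements of convex polytopes, which is given in Appendix \ref{app}.

\section{Lefschetz theorem for semipositive bundles}\label{sec_semi}

We keep the notation of the introduction, and we may assume that $s\ne0$. We write $E^*$ also for the total space of the dual bundle, and $\PP(E)$ for the bundle of lines in $E^*$. Following Sommese, put
\[
U=X-Z,\qquad A=\{\xi\in E^* : \xi(s)=1\}.
\]
The projection $p:A\to U$ is a bundle of affine spaces of dimension $e-1$. On the other hand $A$ is the complement in $\PP(E)$ of a divisor in the ample class $\OO(1)$. It is therefore a smooth affine variety of dimension $n+e-1$.

We first record the standard consequences.

\begin{lem}\label{lem_red}
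If $n-e\le1$ then \eqref{eq} holds. If $n-e\ge2$, then $Z$ is connected and $\pi_1(Z)\to\pi_1(X)$ is surjective with perfect kernel, and \eqref{eq} holds if and only if this kernel is trivial.
\end{lem}

\begin{proof}
By the theorem of Andreotti and Frankel \cite{AF}, $U\simeq A$ has the homotopy type of a complex of dimension at most $n+e-1$. For any local system $V$ on $X$, duality gives
\[
H_i(X,Z;V)=H^{2n-i}(U;V)=0\qquad\text{for } i\le n-e .
\]
Taking $V=\ZZ[\pi_1X]$, we get $H_i(\tilde X,\tilde Z)=0$ in this range, where $\tilde Z$ is the preimage of $Z$ in the universal cover $\tilde X$. Thus $\tilde Z$ is nonempty if $n\ge e$, is connected if $n-e\ge1$, and has $H_1=0$ if $n-e\ge2$. The kernel in question is $\pi_1(\tilde Z)$. If it is trivial, then \eqref{eq} follows from the relative Hurewicz theorem. The converse is clear.
\end{proof}

\begin{defn}
We call $E$ \emph{semipositive} if $E^*$ has a continuous hermitian metric whose squared norm $q:E^*\to\RR$ is such that $\log q$ is plurisubharmonic.

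We call $E$ \emph{convex} if there is a smooth positive function $\rho$ on the complement of the zero section of $E^*$ such that
\begin{itemize}
\item $\rho(\lambda\xi)=|\lambda|^2\rho(\xi)$ for $\lambda\in\CC^*$,
\item $\rho$ is strictly plurisubharmonic, and
\item the real Hessian of $\rho$ along each fiber is positive definite.
\end{itemize}
\end{defn}

For a smooth metric the first condition is Griffiths semipositivity. If sections $s_1,\dots,s_m$ generate $E$, it is satisfied by $q(\xi)=\sum|\xi(s_j)|^2$.

\begin{claim}\label{claim_convex}
An ample semipositive bundle is convex.
\end{claim}

\begin{proof}
Choose sections $\sigma_1,\dots,\sigma_m$ of some $\Sym^kE$ which embed $\PP(E)$, and let $G=(\sum|\sigma_i|^2)^{1/k}$, a function on $E^*$. The Levi form of $\log G$ is the pullback of a K\"ahler form on $\PP(E)$.

If $q'$ is a hermitian form on a fiber with $q/2\le q'\le2q$, then $(q')^{1-\delta}G^\delta$ tends to $q'$ in $C^2$ near the unit sphere of that fiber as $\delta\to0$. The convergence is uniform in $q'$ and in the fiber. Fix $\delta\in(0,1)$ so small that all these functions have positive definite Hessian. If $q$ is smooth, we can take $\rho=q^{1-\delta}G^\delta$.

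In general we use Richberg's patching method \cite{Ric}, in a form which preserves convexity. Cover $X$ by finitely many open sets $V_j$, each relatively compact in a coordinate chart over which $E$ is trivial. Choose smooth functions $\chi_j:X\to[0,1]$ with compact support in $V_j$ and with $\max_j\chi_j=1$ everywhere. Fix $\epsilon\in(0,1)$ so small that the Levi form of each $\delta\log G+\epsilon\chi_j$ is still positive on $\PP(E)$.

Convolving $q$ in the base variable gives smooth hermitian metrics $q_j$ over $V_j$ with $|\log(q_j/q)|<\epsilon/4$. An average of functions with plurisubharmonic logarithm has the same property, so $\log q_j$ is plurisubharmonic. Therefore, away from the zero section,
\[
u_j=q_j^{1-\delta}\,G^\delta\, e^{\epsilon\chi_j}
\]
is strictly plurisubharmonic over $V_j$ and has positive definite Hessian along the fibers. Extend $u_j$ by zero. Let $\theta$ be a smooth probability density supported in the cube $|a_j|<\epsilon/4$, and put
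\[
\rho=\int\max_j\,(e^{a_j}u_j)\;\theta(a)\,da .
\]
Wherever $\chi_j=0$ we have $u_j<e^{-\epsilon/2}u_i$ for some $i$, so that $u_j$ does not contribute. Hence $\rho$ is locally a smooth function of those $u_j$ which are smooth and positive there. This function is convex, nondecreasing and homogeneous of degree one. Its partial derivatives are nonnegative and not all zero, so $\rho$ inherits all three properties from the $u_j$.
\end{proof}

Now suppose that $E$ is convex. The function $\rho$ is proper and strictly convex on each fiber $A_x$ of $p$, so it has a unique minimum $\xi(x)$ there. By the implicit function theorem $\xi(x)$ depends smoothly on $x\in U$. Put
\[
\varphi(x)=\rho(\xi(x)),\qquad f=1/\varphi .
\]
Then $f$ is the squared length of $s$ in the norm dual to $\rho^{1/2}$. In particular it extends to a continuous function on $X$ which vanishes exactly on $Z$.

\begin{claim}\label{claim_index}
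At every critical point of $f$ in $U$, the Hessian of $f$ has at least $n-e+1$ negative eigenvalues.
\end{claim}

\begin{proof}
Let $x$ be a critical point. The derivative of $\rho|_A$ at $\xi(x)$ vanishes along the fiber and along the section $\xi$, so $\xi(x)$ is a critical point of $\rho|_A$. Let $H$ be the Hessian there. The Hessian of $\varphi$ is the pullback of $H$ by the injective map $d\xi$.

Since $\rho|_A$ is strictly plurisubharmonic, $H(v,v)+H(iv,iv)>0$ for $v\ne0$. A real subspace on which $H\le0$ therefore contains no complex line, and has dimension at most $\dim_\CC A=n+e-1$. So the Hessian of $\varphi$ has at least $2n-(n+e-1)$ positive eigenvalues.
\end{proof}

\begin{thm}\label{thm_semi}
If $E$ is convex, and in particular if $E$ is ample and semipositive, then $\pi_i(X,Z)=0$ for $i\le n-e$, for every section $s$.
\end{thm}

\begin{proof}
Let $N$ be a neighborhood of $Z$ such that $Z\subset N$ is a homotopy equivalence. Choose a regular value $\eta>0$ of $f$ with $X_\eta=\{f\le\eta\}\subset N$. On the compact manifold $\{f\ge\eta\}$, make $f$ into a Morse function by a $C^2$-small perturbation away from the boundary. By Claim \ref{claim_index} all of its critical points have index at least $n-e+1$. Thus $(X,X_\eta)$ is $(n-e)$-connected. The bijection $\pi_i(X,Z)\to\pi_i(X,N)$ factors through $\pi_i(X,X_\eta)$, and the theorem follows.
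\end{proof}

\begin{cor}
Suppose that $E$ is ample and that $g^*E$ is globally generated for some finite surjective morphism $g:Y\to X$. Then \eqref{eq} holds for every section of $E$.
\end{cor}

\begin{proof}
We may take $Y$ irreducible and normal, so that $g$ is a branched covering. Let $s_1,\dots,s_m$ generate $g^*E$. For $\xi\in E_x^*$ put
\[
q(\xi)=\sum_{y\in g^{-1}(x)}\ \sum_j|\xi(s_j(y))|^2 ,
\]
where $y$ is counted with its local degree. This is a continuous hermitian metric. The function $\log q$ is plurisubharmonic over the complement of the branch locus, and hence everywhere by continuity. So $E$ is semipositive.
\end{proof}

\begin{ex}
Let $g:Y\to X$ be a smooth projective morphism, and let $L$ be a line bundle on $Y$ with a smooth metric of semipositive curvature. By Berndtsson \cite{Ber}, $g_*(\omega_{Y/X}\otimes L)$ is a vector bundle with a smooth semipositive metric. Its sections therefore satisfy \eqref{eq} whenever it is ample, even if the curvature degenerates.
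\end{ex}

\section{Morse theory near the zero locus}\label{sec_spec}

Now consider a smooth projective family $\mathcal X$ over a disc, with connected fibers, together with a vector bundle $\mathcal E$ on $\mathcal X$ and a section of it. We write $X_t$, $E_t$, $s_t$, $Z_t$, $A_t$ for the objects over $t$. We assume only that $E_0$ is ample. After shrinking the disc, every $E_t$ is ample, and we identify all the $X_t$ with $X_0$ as smooth manifolds.

Choose a neighborhood $N$ of $Z_0$ which is a compact smooth manifold with boundary and for which $Z_0\subset N$ is a homotopy equivalence \cite{Dur}. For small $t$, the set $Z_t$ lies in the interior of $N$.

\begin{prop}\label{prop_loc}
For all sufficiently small $t$ and every local system $V$ on $N$,
\[
H^i(N,Z_t;V)=0\qquad\text{for } i\le n-e .
\]
\end{prop}

\begin{proof}
After shrinking the disc again, choose sections $\sigma_j$ of some $\Sym^k\mathcal E$ which embed every $\PP(E_t)$. Let $r_t=\sum|\sigma_j|^2$, a function on $E_t^*$. Its restriction to $A_t$ is proper and strictly plurisubharmonic.

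We begin by bounding the fiberwise critical values over $\partial N$. A point $\xi\in A_t$ over $x$ is critical for $r_t$ on its fiber exactly when the fiberwise derivative of $r_t$ at $\xi$ annihilates the hyperplane $s_t(x)^\perp\subset E^*_{t,x}$. This is a closed condition on the line $[\xi]\in\PP(E_t)$. It fails for lines in $s_t(x)^\perp$, because the derivative in the direction $\xi$ is $2k\,r_t(\xi)\neq0$. By compactness, $|\xi(s_t)|^{2k}/r_t(\xi)$ has a positive lower bound at such points, uniformly for $x\in\partial N$ and small $t$.

The semialgebraic function $r_0|_{A_0}$ has finitely many critical values. We can therefore choose $c$ such that
\begin{itemize}
\item[(i)] for small $t$ and $x\in\partial N$, the restriction of $r_t$ to the fiber of $A_t$ over $x$ has no critical value $\ge c$, and
\item[(ii)] $r_0|_{A_0}$ has no critical value $\ge c$.
\end{itemize}
Put
\[
M_t=A_t|_N\cap\{r_t\le c\},\qquad B_t=A_t|_{\partial N}\cap\{r_t\le c\}.
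\]
By (i) and (ii), $M_0$ is a compact manifold with corners whose defining conditions are transverse. The family $M_t$ is proper over the disc. Ehresmann's theorem then identifies $(M_t,B_t)$ with $(M_0,B_0)$ for small $t$. Under this identification the projections to $N$ are homotopic, so
\begin{equation}\label{eq_const}
H_*(M_t,B_t;V)\cong H_*(M_0,B_0;V).
\end{equation}

Next we apply Morse theory to $r_t$ on $A_t|_N$ above the level $c$. By (i), its restriction to the boundary $A_t|_{\partial N}$ has no critical points there. We may therefore use a gradient-like vector field tangent to the boundary, and the boundary contributes no cells. After a small perturbation in the interior, $r_t$ is a strictly plurisubharmonic Morse function above the level $c$. So, up to homotopy, $(A_t|_N,A_t|_{\partial N})$ is obtained from $(M_t,B_t)$ by attaching cells of dimension at most $n+e-1$ to $M_t$. For $t=0$ there are no cells, by (ii).

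Since the fibers of $p$ are contractible, Poincar\'e--Lefschetz duality on $N$ gives a map
\[
H_j(M_t,B_t;V)\longrightarrow H_j(N-Z_t,\partial N;V)\cong H^{2n-j}(N,Z_t;V).
\]
It is surjective for $j\ge n+e$, and bijective for all $j$ when $t=0$. For $t=0$ the target vanishes by the choice of $N$. By \eqref{eq_const} the source then vanishes for all small $t$, which proves the proposition.
\end{proof}

\begin{thm}\label{thm_spec}
Suppose that $E_0$ is ample and that $(X_t,Z_t)$ satisfies \eqref{eq} for a sequence of values $t\to0$. Then $(X_0,Z_0)$ satisfies \eqref{eq}.
\end{thm}

\begin{proof}
By Lemma \ref{lem_red} we may assume that $n-e\ge2$, so that $Z_t$ and $N$ are connected. Take a small $t$ in the sequence, and let $H$ be the image of $\pi_1(Z_t)$ in $\pi_1(N)$. Let $V$ be the local system of integer valued functions on $\pi_1(N)/H$. The characteristic function of the coset $H$ is a section of $V$ over $Z_t$. Since $H^1(N,Z_t;V)=0$ it extends over $N$, and this forces $H=\pi_1(N)$.

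Thus in the composition
\[
\pi_1(Z_t)\longrightarrow\pi_1(N)=\pi_1(Z_0)\longrightarrow\pi_1(X_0)
\]
the first map is surjective. The composition is injective by hypothesis, so the second map is injective as well. Now apply Lemma \ref{lem_red}.
\end{proof}

Combining the two sections gives our main result.

\begin{thm}\label{thm_main}
Let $(X_b,E_b,s_b)$ be an algebraic family over an irreducible variety $B$, where the $X_b$ form a smooth projective family with connected fibers. Suppose that one of the bundles $E_b$ is ample and semipositive. Then
\[
\pi_i(X_b,Z_b)=0\qquad\text{for } i\le n-e
\]
for every $b\in B$ such that $E_b$ is ample.
\end{thm}

\begin{proof}
After resolving singularities we may assume that $B$ is smooth. By Claim \ref{claim_convex}, some $E_b$ is convex. Extend its function $\rho$ to the nearby fibers by a smooth trivialization of the family of complex vector bundles. The conditions on $\rho$ are strict inequalities on a compact sphere bundle, so the nearby bundles are convex too. By Theorem \ref{thm_semi}, \eqref{eq} holds on a nonempty open subset of $B$ in the classical topology.

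Over a nonempty Zariski open set $B^\circ\subset B$, the pairs $(X_b,Z_b)$ form a topologically locally trivial family \cite{Ver}. The set $B^\circ$ is connected and dense, so \eqref{eq} holds on all of it. Every point of $B$ is the center of a holomorphic disc whose other points lie in $B^\circ$, and Theorem \ref{thm_spec} finishes the proof.
\end{proof}

\section{Lefschetz theorem for toric bundles}\label{sec_toric}

In this section $X$ is a smooth projective toric variety, with torus $T$ and fan $\Sigma$ in $\RR^n$. The bundle $E$ is ample and $T$-equivariant, and $s\neq0$ is an eigenvector for $T$. After twisting the action by a character we may take $s$ to be invariant. Then $U$ is the toric variety of a subfan $\Sigma_U$, and $T$ acts on $A$.

We will describe the support $|\Sigma_U|$ as a union of convex cones. The general relation between positivity of toric bundles and convexity is developed by Kaveh and Manon \cite{KM}. Here we read off what we need from the affineness of $A$.

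Embed $A$ as a closed invariant subvariety of a finite dimensional representation of $T$, and write $\xi_u$ for the component of weight $u$ of a point $\xi$. Let $A_1$ be the fiber of $A$ over $1\in T\subset U$. For $\xi\in A_1$ and $x\in\RR^n$ put
\[
C_\xi=\{x:\langle u,x\rangle\ge0\text{ whenever }\xi_u\ne0\},
\qquad F_x=\{\xi\in A_1:x\in C_\xi\}.
\]
There are finitely many distinct cones $C_\xi$, and they are rational and polyhedral. A lattice point $x$, viewed as a one-parameter subgroup, lies in $C_\xi$ exactly when $x(t)\xi$ has a limit in $A$ as $t\to0$. No $C_\xi$ contains a line: if $\pm x\in C_\xi$ then $x$ fixes $\xi$, whereas $T$ acts freely over its open orbit.

\begin{claim}\label{claim_flat}
The set $F_x$ is a nonempty affine subspace of $A_1$ if $x\in|\Sigma_U|$, and it is empty otherwise.
\end{claim}

\begin{proof}
Both $F_x$ and the condition $x\in|\Sigma_U|$ depend only on the signs of finitely many rational linear forms at $x$. So we may assume that $x$ is a lattice point. It extends to a morphism $\gamma:\CC\to X$, and $x\in|\Sigma_U|$ means that $\gamma(0)\in U$.

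For $\xi$ in the fiber of $E^*$ over $1$, the map $t\mapsto x(t)\xi$ is a rational section of $\gamma^*E^*$. It is a linear condition on $\xi$ that this section be regular at $0$. Since $A$ is closed in $E^*$, the set $F_x$ is the intersection of $A_1$ with this linear subspace.

If $F_x\ne\emptyset$, the limit is a point of $A$ over $\gamma(0)$, so $\gamma(0)\in U$. Conversely, if $\gamma(0)\in U$, then $s:\gamma^*E^*\to\OO$ is a surjection of graded $\CC[t]$-modules. The function $1$ then lifts to an invariant section, whose value at $t=1$ lies in $F_x$.
\end{proof}

Let $\mathcal C$ be the finite family consisting of the cones $C_\xi$ and their intersections. By the claim its union is $|\Sigma_U|$. A cone $C\in\mathcal C$ is determined by the nonempty affine subspace
\[
\{\xi:C\subset C_\xi\}=\bigcap_{x\in C}F_x ,
\]
and this correspondence reverses inclusions. Since $\dim A_1=e-1$, every strictly increasing chain in $\mathcal C$ has at most $e$ members.

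\begin{thm}\label{thm_toric}
Let $Z$ be the zero locus of an eigensection of an ample toric bundle of rank $e$ on a smooth projective toric variety $X$ of dimension $n$. Then $\pi_i(X,Z)=0$ for $i\le n-e$.
\end{thm}

\begin{proof}
By Lemma \ref{lem_red} it suffices to show that $Z$ is simply connected when $n-e\ge2$. The set $Z$ is the union of the orbit closures indexed by the poset $\Sigma-\Sigma_U$. These are projective toric varieties, hence simply connected, and a nonempty intersection of two of them is another one. By van Kampen's theorem, $\pi_1(Z)$ is the fundamental group of the order complex of this poset. The order complex is a deformation retract of $S^{n-1}-|\Sigma_U|$.

Let $C_0$ be the smallest member of $\mathcal C$. Suppose first that it contains some $x_0\ne0$. Then $|\Sigma_U|$ is stable under adding positive multiples of $x_0$, and it does not contain $-x_0$. Hence $\RR^n-|\Sigma_U|$ is star-shaped about $-x_0$, and $S^{n-1}-|\Sigma_U|$ is contractible.

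Suppose now that $C_0=0$. The other members of $\mathcal C$ cut out convex polytopes in $S^{n-1}$, each lying in an open hemisphere. This family is closed under nonempty intersections, and its chains have at most $e-1$ members. By Theorem \ref{thm_poly} the pair $(S^{n-1},S^{n-1}-|\Sigma_U|)$ is $(n-e)$-connected. Since $n-e\ge2$ and $n\geq 3$, the complement is simply connected.
\end{proof}

\begin{rem}
The proofs of Theorems \ref{thm_semi} and \ref{thm_toric} both use convexity in the fibers of $A\to U$, whereas the homological theorem needs only their contractibility. For a general ample bundle, a plurisubharmonic exhaustion of $A$ may have several minima on one fiber, and Claim \ref{claim_index} gives no control at such points. We do not know whether the perfect kernel of Lemma \ref{lem_red} can then be nontrivial.
\end{rem}

\appendix
\section{Complements of convex polytopes}\label{app}

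Here a \emph{polytope} is a nonempty convex spherical polytope contained in an open hemisphere of $S^d$, and a \emph{polyhedron} is a finite union of polytopes. A \emph{family of height at most $h$} is a finite set of polytopes, closed under nonempty intersections, in which every strictly increasing chain has at most $h$ members. Only the empty family has height $0$.

We use Morse theory with descending links in the style of Bestvina and Brady \cite{BB}, together with two standard facts. First, if a polyhedron $Y$ collapses onto $Y'$, then $S^d-Y\subset S^d-Y'$ is a homotopy equivalence, by the theory of regular neighborhoods \cite{RS}. Second, if $W$ and $O$ are open sets and $(O,O\cap W)$ is $m$-connected, then so is $(O\cup W,W)$.

\begin{prop}\label{prop_poly}
Let $M$ be a polytope and $K$ a polyhedron in $S^d$. Suppose that $K\cap M$ is the union of a family $\mathcal Q$ of height at most $h$. Then the pair
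\[
\big(S^d-K,\ S^d-(K\cup M)\big)
\]
is $(d-h-1)$-connected.
\end{prop}

\begin{proof}
We use induction on $h$, and we may assume that $d\ge h+1$. Triangulate $S^d$ geodesically so that $K$, $M$ and the members of $\mathcal Q$ are subcomplexes. Identify a hemisphere containing $M$ with $\RR^d$ by central projection, and choose an affine function $\ell$ which separates the vertices of $M$.

List these vertices $v_1,v_2,\dots$ in increasing order of $\ell$. Let $Y_i$ be the union of $K$ with the full subcomplex of $M$ on $v_1,\dots,v_i$. It suffices to show that each pair $(S^d-Y_{i-1},S^d-Y_i)$ is $(d-h-1)$-connected. The set $Y_i-Y_{i-1}$ lies in the open star $O$ of $v=v_i$, so it is enough to prove this for the local pair
\begin{equation}\label{eq_local}
(O-Y_{i-1},\ O-Y_i).
\end{equation}

Identify the link of $v$ in $S^d$ radially with the unit tangent sphere $S\cong S^{d-1}$, and write $\lk P\subset S$ for the link of $v$ in a subcomplex $P$. Let $L$ be the full subcomplex of $\lk M$ on the vertices lower than $v$. Put $\Lambda=\lk K$, which is empty if $v\notin K$.

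We first compare $L$ with a convex set. Let $D_R$ be an increasing sequence of polytopes whose interiors exhaust the open hemisphere $\{d\ell<0\}\subset S$, and write $P_R=\lk P\cap D_R$. For small $\eta>0$, let $L^\eta$ be the part of the simplicial link $\lk M$ on which $\ell\le\ell(v)-\eta$. Then $\Lambda\cup L^\eta$ collapses onto $\Lambda\cup L$: push in each truncated simplex not contained in $\Lambda$ from its top face, in order of decreasing dimension. If we choose $R$ large and then $\eta$ small, we have
\[
L\subset M_R\subset L^\eta .
\]
So the homotopy equivalence $S-(\Lambda\cup L^\eta)\subset S-(\Lambda\cup L)$ factors through $S-(\Lambda\cup M_R)$. Any lower bound on connectivity which we prove with $M_R$ in place of $L$ therefore holds for $L$. This applies to the complement itself and to its inclusion in $S-\Lambda$.

Suppose that $v\notin K$, as is always the case when $h=0$. Then the first space in \eqref{eq_local} is contractible and the second is homotopy equivalent to $S-L$. The set $M_R$ is empty or a polytope, so $S-M_R$ is either $S$ or contractible. Hence \eqref{eq_local} is $(d-1)$-connected.

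Suppose now that $v\in K$. Then \eqref{eq_local} is homotopy equivalent to
\[
\big(S-\Lambda,\ S-(\Lambda\cup L)\big).
\]
The intersection $\Lambda\cap M_R$ is the union of the sets $Q_R$ with $v\in Q\in\mathcal Q$, and the nonempty ones are closed under nonempty intersections. Let $Q^0$ be the smallest member of $\mathcal Q$ containing $v$. There are two cases.

If $\ell\ge\ell(v)$ on $Q^0$, then $Q^0_R$ is empty. Given a strict chain of nonempty sets $Q_R$, lift each of them to the smallest $Q\ni v$ which induces it. This gives a strict chain in $\mathcal Q$ lying strictly above $Q^0$. So the nonempty $Q_R$ form a family of height at most $h-1$. By the inductive hypothesis in $S^{d-1}$, the pair $(S-\Lambda,S-(\Lambda\cup M_R))$ has connectivity at least $(d-1)-(h-1)-1=d-h-1$. (If $M_R$ is empty there is nothing to prove.)

Otherwise $Q^0_R$ contains a point $w$ for large $R$, and both $M_R$ and $\Lambda\cap M_R$ are star-shaped about $w$. Subdivide $M_R$ by finitely many convex cones with apex $w$, so that in the relative interior of each cone each of the two sets is empty or cut off by one hyperplane. Pushing in from the outer faces, in order of decreasing dimension, collapses $M_R$ onto $\Lambda\cap M_R$. Hence $S-(\Lambda\cup M_R)\subset S-\Lambda$ is a homotopy equivalence.
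\end{proof}

\begin{thm}\label{thm_poly}
If $K\subset S^d$ is the union of a family of height at most $h$, then $(S^d,S^d-K)$ is $(d-h)$-connected.
\end{thm}

\begin{proof}
Remove the members one at a time, in an order which refines inclusion. Each member $M$ meets the union of the earlier ones in the union of the members properly contained in $M$. These form a family of height at most $h-1$, so each step is $(d-h)$-connected by Proposition \ref{prop_poly}.
\end{proof}

\end{document}
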